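\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\U{{\cal U}}
\def\N{{\cal N}}
\def\G{{\cal G}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\db{\bar\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\Pf{\mathop{\rm Pf}}
\def\res{\mathop{\rm res}\nolimits}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Two-dimensional inverse scattering on the zero energy level
and the Moutard transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this article is the inverse scattering problem on the zero
energy level for the operator $H=-\Delta+u$ on the plane. We put $z=x+iy$ and
$\la z\ra=1+|z|$. We denote by $\U$ the class of smooth real potentials such that
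$$
|\partial_x^i\partial_y^j u|\le C_{ij}\la z\ra^{-2-\varepsilon-i-j}
\qquad\mbox{for some }\varepsilon>0\mbox{ and all }i,j .
$$
It contains the Schwartz potentials and the nonsingular rational solitons found by Taimanov and
Tsarev \cite{TT}. The scattering data are given by the function
$$
t(k)=\int e^{-\bar k\bar z}u(z)\psi(z,k)\,dx\,dy ,
$$
where $\psi\sim e^{kz}$ is the Faddeev eigenfunction \cite{F}. In general $\psi$
and $t$ are singular along curves of \emph{exceptional points} $k$.

We assume neither smallness of $u$, nor positivity of $H$, nor absence of
exceptional points. The main results are as follows.

\begin{itemize}
\item
{\sl Two potentials from $\U$ with the same scattering data are related by
finitely many Moutard transformations of soliton type. If one of the potentials is
a Schwartz function, this condition is also sufficient
(Theorems \ref{t-main} and \ref{t-converse}).}

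\item
{\sl A soliton-free potential, with any number of negative eigenvalues, is
reconstructed from $t$ by the singular $\db$-equation. Every other potential with
the same data has an integral which is smaller by a positive multiple of $8\pi$
(Theorems \ref{t-trace} and \ref{t-rec}).} Soliton-free potentials are defined in
\S\ref{s-rec}; they are generic.

\item
{\sl Every potential from $\U$ with $t\equiv0$ is rational (Corollary
\ref{c-rat}). There are different smooth compactly supported potentials with
the same data (Example 2).}
\end{itemize}

These results parallel the one-dimensional theory, in which the reflection
coefficient determines a potential up to finitely many Darboux transformations
\cite{DT}.

The $\db$-method on the zero energy level goes back to \cite{BLMP}. It was
justified by Nachman \cite{N} for potentials of conductivity type and by Music
\cite{M} for subcritical ones. In both cases $H\ge0$ and there are no
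exceptional points. The solutions of the Novikov--Veselov equation constructed in
\cite{MP,NPT} also have $H\ge 0$. However, arbitrarily small negative
potentials may already have a circle of exceptional points \cite{MPS}.

Equations with such contour poles were first studied, at negative energies, by
Grinevich and S.~P.~Novikov \cite{GN}. Grinevich and R.~G.~Novikov \cite{GRN}
describe their proper solution as a well-known open problem, and remove a simple
pole along an analytic arc locally. The reconstructions in \cite{B,LNV} allow
exceptional points, but they use other data.

Taimanov and Tsarev \cite{TT} suggested that their solitons should be explained by
the inverse problem on the zero energy level, and in \cite{TT2} they computed that $t\equiv0$
for their examples. Theorem \ref{t-main} shows that their construction, iterated and
applied to a general background, is the only source of non-uniqueness. We do not
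describe the range of the map $u\mapsto t$.

The proof rests on a residue theorem for generalized analytic functions with
contour poles (\S\ref{s-poles}). The curves of singularities, however degenerate,
contribute nothing to it. Only finitely many points contribute, and each of them
gives a kernel of finite rank.

\section{The Moutard transformation}

For two functions on the plane we put
$$
[f,g]=*(f\,dg-g\,df)=(fg_x-gf_x)\,dy-(fg_y-gf_y)\,dx .
$$
This form is closed if $Hf=Hg=0$. The Moutard transformation defined by a solution
$\omega$ is $u\to u-2\Delta\log\omega$, $f\to\omega^{-1}\int[\omega,f]$. Below
$H_j=-\Delta+u_j$, and the dot denotes the bilinear product of vectors.

\begin{lemma}\label{l-T}
Let $\omega,\theta:\C\to\R^n$ satisfy $H_1\omega=0$, $H_2\theta=0$ and
\begin{equation}\label{diag}
\theta\cdot\omega=0,\qquad
2(\theta_x\cdot\omega_y-\theta_y\cdot\omega_x)=u_2-u_1 .
\end{equation}
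Then, for any choice of primitives,
$$
Tf=f+\theta\cdot\int[\omega,f],\qquad T'g=g+\omega\cdot\int[\theta,g]
$$
map solutions of $H_1f=0$ to solutions of $H_2g=0$ and back, respectively.
\end{lemma}

{\sc Proof.} For $Y=\int[\omega,f]$ we have
$$
2\nabla\theta\cdot\nabla Y+\theta\cdot\Delta Y=
2f(\theta_x\cdot\omega_y-\theta_y\cdot\omega_x)+2f_x(\theta\cdot\omega)_y
-2f_y(\theta\cdot\omega)_x=(u_2-u_1)f .
$$
Hence $H_2Tf=0$. The conditions (\ref{diag}) are symmetric, which gives the claim
for $T'$. \qed

We recall the Pfaffian form of an even number of Moutard transformations
\cite{AN}. Let $H_1\omega=0$, and let $A$ be a real skew-symmetric matrix with
$dA_{ij}=[\omega_i,\omega_j]$ which is invertible everywhere. Put
\begin{equation}\label{pf}
u_2=u_1-2\Delta\log|\Pf A|,\qquad \theta=A^{-1}\omega .
\end{equation}
Then $H_2\theta=0$, the conditions (\ref{diag}) hold, and
$d(A^{-1})_{ij}=[\theta_i,\theta_j]$. These facts are checked directly by using
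$d\theta=A^{-1}d\omega-\theta\,d\log|\Pf A|$. In particular, $(\theta,A^{-1})$
defines the inverse transformation. For $n=2$ this is the construction of \cite{TT}.

We say that the transformation (\ref{pf}) is of \emph{soliton type} if its kernel
$K(z,w)=\theta(z)\cdot\omega(w)$ has the following properties for some constants
$C$ and $R$.

\begin{enumerate}
\item[(S1)] $K=\sum_p K_p$, where $p$ runs over a finite subset of $\C$, each real function $K_p$ is
annihilated by $H_2$ in $z$ and by $H_1$ in $w$, and
$$
|K_p(z,w)|\le C(\la z\ra+\la w\ra)^C\,|e^{p(z-w)}| .
$$
\item[(S2)] $|K(z,w)|\le C\la z\ra^{-1}e^{R|z-w|}$.
\end{enumerate}

The first condition says that the generating solutions behave like exponential
polynomials. The second says that the transformation is trivial at infinity. The
inverse transformation is then also of soliton type. The case $n=0$, $u_2=u_1$ is
allowed.

\section{Faddeev eigenfunctions and their singularities}

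From now on $\partial$ and $\db$ denote derivatives with respect to $k$ and $\bar k$,
and $\la f,g\ra=\int fg\,dx\,dy$. By $\delta$ we denote a small positive number,
$\delta<\min(\varepsilon,1)/3$, which we decrease when necessary.

\subsection{The direct problem}

We recall the standard facts \cite{BLMP,N}. For $k\ne0$ the Faddeev--Green function
$$
G_k(z)=-\frac1{2\pi}\Big(\log|kz|+\gamma+\Re\sum_{n\ge1}\frac{(kz)^n}{n\,n!}\Big),
$$
where $\gamma$ is Euler's constant, is real and satisfies
$$
|e^{-kz}G_k(z)|\le \frac{C}{|kz|},\qquad \db G_k=-\frac{e^{\bar k\bar z}}{4\pi\bar k}.
$$
We put $G_0=-\frac1{2\pi}\log|z|$ and use the same symbols for the convolution
operators. Let $\B$ be the Banach space of continuous functions which are
$O(\la z\ra^\delta)$.

Along with $u\in\U$ we consider the nonlocal potentials
$$
Q=u+S,\qquad S=\sum_{i=1}^N c_if_i\la f_i,\cdot\,\ra ,
$$
with real $c_i\ne0$ and real $f_i\in C_0^\infty$. The operator $G_kQ$ is compact in
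$e^{kz}\B$, and after conjugation by $e^{kz}$ it is a $C^1$ function of $k$. A point
$k\neq 0$ is \emph{exceptional} if $1+G_kQ$ is not invertible. At the other points we put
$\G_k=(1+G_kQ)^{-1}G_k$ and
$$
\psi=(1+G_kQ)^{-1}e^{kz},\quad t=\la e^{-\bar k\bar z},Q\psi\ra,\quad
s=\frac{t}{4\pi\bar k},\quad \Lambda=\frac{\la e^{-kz},Q\psi\ra}{4\pi k}.
$$
The transpose of $G_k$ is $G_{-k}$. Therefore $k$ and $-k$ are exceptional simultaneously,
$t(-k)=\overline{t(k)}$, and $\Lambda(-k)=-\Lambda(k)$. Differentiation of the
integral equations gives, for real $f\in C_0^\infty$,
\begin{equation}\label{dbar}
\db\psi=s\bar\psi,\quad \db\Lambda=|s|^2,\quad
d_k(\G_kf)=-\frac1{2\pi}\Re\Big(\psi(\cdot,k)\la\psi(\cdot,-k),f\ra\frac{dk}k\Big).
\end{equation}
Consequently $v=\psi(w,-k)/k$ satisfies the \emph{conjugate equation}
$\db v=\bar s\bar v$. If $f$ and $v$ solve conjugate equations, then $\db(vf)$ is real,
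i.e.\ the form $\Re(vf\,dk)$ is closed.

Let now $Q=u$. For every $k\in\C$ we denote by $\N_k$ the space of real solutions of
$H\omega=0$ which are $o(|e^{kz}|)$ at infinity. For $k\ne0$ the Liouville theorem
shows that $\ker(1+G_ku)=\N_k\otimes\C$.

Large $k$ are not exceptional. For such $k$ put $\mu=e^{-kz}\psi$. The Neumann series shows that $\mu-1$ and
its derivatives in $x,y$ are $O(|k|^{-1}\la z\ra^{-1})$. Hence $s=O(|k|^{-2})$. Since
$4k\mu_{\bar z}=u\mu-\Delta\mu$, we also have
\begin{equation}\label{large}
k(\mu-1)\to q=\frac1{4\pi z}*u\quad\mbox{as }k\to\infty,\qquad 4q_{\bar z}=u .
\end{equation}

We use the following facts about the equation $\db f=\sigma\bar f$ with
$\sigma\in L_{2+\delta}$ \cite{V}. Every solution is a holomorphic function
multiplied by the exponential of the Cauchy transform of $\sigma\bar f/f$ (the
similarity principle). A nonzero solution of at most power growth in a punctured disc
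centered at $p$ has a leading term $c(k-p)^m$ with $c\neq0$ and integer $m$. All such
terms occur. It follows that a finite-dimensional real space of such solutions has an
\emph{adapted} basis, i.e.\ a basis whose leading terms are linearly independent over $\R$.

\subsection{A local model}

Near every point the singular $\db$-equation is obtained from a regular one by a
Moutard-type transformation in the variable $k$. The formulas for $\psi$ and $s$
in (\ref{model}) are those of Grinevich and R.~G.~Novikov \cite{GRN}, who applied
them to point potentials in \cite{GRN2}.

\begin{proposition}\label{p-model}
Let $u\in\U$ and $p\in\C$. In a disc centered at $p$, punctured if $p=0$, there are
smooth functions $\sigma$ and $\Lambda_Q$, vectors $a,b\in\C^N$, a real matrix $M$, and
functions $\varphi(z,k)\in\C$, $X(z,k)\in\R^N$ such that
$$
\db a=\sigma\bar a,\qquad \db b=\bar\sigma\bar b,\qquad dM=\Re(b\,a^\top dk),
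$$
\begin{equation}\label{pair}
\db\varphi=\sigma\bar\varphi,\qquad d_kX=\Re(b\varphi\,dk),
\end{equation}
$\dim\N_k=\dim\ker M(k)$, and, with $D=\det M$,
\begin{equation}\label{model}
\psi=\varphi-a^\top M^{-1}X,\quad s=\sigma-\tfrac12a^\top M^{-1}\bar b,\quad
\Lambda=\Lambda_Q-\partial\log D .
\end{equation}
Moreover,
\begin{equation}\label{bound}
|\varphi|+|X|\le C(1+\log^2|k|)\la z\ra\,|e^{kz}| .
\end{equation}
If $p=0$, then $b(k)=-a(-k)/(2\pi k)$, $M(-k)=M(k)^\top$, and
\begin{equation}\label{zero}
\sigma,\Lambda_Q=O(|k|^{\delta-1}),\quad a=a_0+O(|k|^\delta),\quad
\varphi=\varphi_0(z)+O(|k|^\delta)
\end{equation}
with real $a_0$ and $\varphi_0$. The estimates (\ref{zero}) are preserved by repeated
application of $k\partial$ and $\bar k\db$.
\end{proposition}

{\sc Proof.} We first choose $S$ so that $1+G_pQ$ is invertible. Let $u'$ be a
cut-off of $u$ to a large disc, so that $G_p(u-u')$ has small norm. Let $\Pi$ run over
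orthogonal projections onto finite-dimensional subspaces of $C_0^\infty$ which exhaust
$L_2$ of this disc. By compactness, $G_p(u'-\Pi u'\Pi)\to0$ in norm. So we may take
$S=-\Pi u'\Pi$.

Let $\varphi,t_Q,\sigma,\Lambda_Q,\G_k$ be the objects $\psi,t,s,\Lambda,\G_k$ for $Q$.
The change of variable $z\to\lambda z$, $\lambda\in\C\setminus0$, takes $Q$ into a
potential $Q^\lambda$ such that $t_Q(\lambda k)=t_{Q^\lambda}(k)$, and the same holds for
$k\Lambda_Q$. By the definition of $\U$, the local part of $Q^\lambda$ is a smooth
function of $\lambda$ with values in $\la z\ra^{-2-\varepsilon/2}L_\infty$. Hence $\sigma$ and
$\Lambda_Q$ are smooth. Then $\varphi$ and $\G_kf$ are smooth in $k$ by (\ref{dbar})
and elliptic regularity.

For $p=0$ we need one more condition on $Q$. Put $\varphi_0=(1+G_0Q)^{-1}1$ and
$I=\la1,Q\varphi_0\ra$. Adding $cf\la f,\cdot\,\ra$ to $Q$ replaces $I$ by
$$
I+\frac{\la f,\varphi_0\ra^2}{c^{-1}+\la f,\G_0f\ra}.
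$$
The form $\la f,\G_0f\ra$ has infinite rank, so we can choose $f$ and $c$ to achieve $I=0$.
Now put $\ell=-(\log|k|+\gamma)/2\pi$ and $Q_k=e^{-kz}Qe^{kz}$. We have
$e^{-kz}G_k=\ell+G_0+O(|kz|^\delta)$. Therefore, in $\B$,
$$
e^{-kz}(1+G_kQ)e^{kz}=L_k+\ell\,\la1,Q_k\,\cdot\,\ra,\qquad
L_k=1+G_0Q+O(|k|^\delta).
$$
Since $I_k=\la1,Q_kL_k^{-1}1\ra=O(|k|^\delta)$, this operator has an inverse of norm
$O(\ell)$ for small $k\neq 0$, and $e^{-kz}\varphi=L_k^{-1}1/(1+\ell I_k)$. This gives the
estimates (\ref{zero}) for $\varphi$, $\sigma$ and $\Lambda_Q$. The condition $I=0$
holds for all $Q^\lambda$ with $\lambda$ near $1$, so the estimates for $\sigma$ and
$\Lambda_Q$ may be differentiated in $\lambda$. The derivatives of $\varphi$ are then
estimated from its equation.

For any $p$ we now put
$$
a_i=\la f_i,\varphi\ra,\quad b_i(k)=-\frac{a_i(-k)}{2\pi k},\quad X_i=\G_kf_i,\quad
M_{ij}=\la f_j,X_i\ra-\frac{\delta_{ij}}{c_i}.
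$$
The differential equations follow from (\ref{dbar}), and (\ref{bound}) follows from the
bound for the inverse operator. The equation for $\psi$ is equivalent to
$\psi=\varphi+\G_kS\psi$, that is, to $\psi=\varphi+y\cdot X$ with $M^\top y=-a$.
This gives the formulas for $\dim\N_k$ and $\psi$.

A direct differentiation shows that for \emph{every} solution $(\varphi,X)$ of
(\ref{pair}) the function $\varphi-a^\top M^{-1}X$ satisfies the $\db$-equation with the
coefficient $\sigma-\frac12a^\top M^{-1}\bar b$. So this coefficient equals $s$.
Finally, substituting $e^{-kz}=(1+G_{-k}Q)\varphi(\cdot,-k)$ into the definitions of
$\Lambda$ and $\Lambda_Q$, we get
$$
4\pi k(\Lambda-\Lambda_Q)=-\la\varphi(\cdot,-k),S\psi\ra=-2\pi k\,a^\top M^{-1}b
=-4\pi k\,\partial\log D . \eqno\Box
$$

\subsection{The zeroes of the determinant}

Let $F$ be a smooth real function in a punctured disc centered at $p$. We say that $F$
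has the \emph{leading part} $P$ at $p$ if $P$ is a nonzero real homogeneous polynomial
in $k,\bar k$ and
$$
F(p+\lambda k)/\rho_\lambda\to P(k)\quad\mbox{in }C^\infty(\C\setminus0)
\mbox{ as }\lambda\to+0
$$
for some real numbers $\rho_\lambda$ with $|\rho_\lambda|\ge c\lambda^{\deg P}$, $c>0$. For a
function smooth at $p$ this holds whenever it is not flat at $p$. We denote by $\nu(p)$
the exponent of the highest power of $k$ which divides the leading part of $D$.

\begin{theorem}\label{t-det}
The function $D$ has a leading part $P$ at every $p\in\C$. In particular, the
exceptional set of every $u\in\U$ has measure zero. Furthermore,
\begin{enumerate}
\item if $p\ne0$ and $\dim\N_p\le1$, then $\nu(p)=0$;
\item $\nu(0)$ is even, and if $\N_0=0$, then the leading part at $0$ is constant.
\end{enumerate}
\end{theorem}

{\sc Proof.} Let $p\ne0$ and $r=\dim\N_p$. By constant changes of bases we bring $M(p)$
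to the form ${\rm diag}(0_r,1)$. If $a_1,\dots,a_r$ or $b_1,\dots,b_r$ are linearly
dependent over $\R$ near $p$, then a combination of columns or rows of $M$ vanishes,
and $D\equiv0$ near $p$.

Otherwise we may assume that both systems are adapted, with leading terms
$\alpha_j(k-p)^{m_j}$ and $\beta_i(k-p)^{n_i-1}$, where $m_j\ge0$ and $n_i\ge1$. The
off-diagonal blocks change the $(i,j)$ entry of the Schur complement by
$O(|k-p|^{n_i+m_j+1})$. So the Taylor expansion of $D$ starts with
\begin{equation}\label{P}
P=\det(E+\bar E),\qquad
E_{ij}=\frac{\beta_i\alpha_j\,k^{n_i+m_j}}{2(n_i+m_j)},\quad 1\le i,j\le r .
\end{equation}

We show that $P\ne0$. We have $P=\sum\pm\det E_{IJ}\det\bar E_{I'J'}$, where $|I|=|J|$
and the prime denotes the complement. Each value occurs at most twice among the $n_i$,
and at most twice among the $m_j$. By Cauchy's determinant formula, a term is nonzero
exactly when $I$ and $J$ contain one index from each pair of equal exponents. Such
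terms exist, for instance with $|I|=[r/2]$. The terms of the highest degree in $k$ are
obtained by taking $|I|$ as large as possible and using the largest unpaired
exponents. They differ only by the choices inside the pairs. Hence their sum is a
nonzero monomial multiplied by the factors $\Im(\beta_i\bar\beta_{i'})$ and
$\Im(\alpha_j\bar\alpha_{j'})$, one for each pair. These factors are nonzero because the
bases are adapted.

Thus $D$ either vanishes identically near $p$ or is not flat at $p$. So the interior of the
exceptional set is open and closed in $\C\setminus0$. It does not contain large
$k$, and is therefore empty. For $r\le1$ the polynomial $P$ is a constant or $\Re(ck^n)$,
which proves part 1.

Let $p=0$. By (\ref{zero}),
$$
M=M_0+\ell\,a_0a_0^\top+O(|k|^\delta)
$$
with a constant symmetric matrix $M_0$. We choose a basis whose first $r$ vectors span
$\ker M_0\cap a_0^\perp$. Since $D\not\equiv0$, the functions $a_1,\dots,a_r$ are
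independent. We take them adapted, with exponents $m_i=n_i\ge1$.

Let $M''$ be the complementary diagonal block. Then
$\det M''=d_0+d_1\ell+O(|k|^\delta)$, where $d_0=\det M_0''$ and
$d_1=a_0^\top({\rm adj}\,M_0'')a_0$. If $d_0=0$, then $\ker M_0''$ is a line which is
not orthogonal to $a_0$, and so $d_1\ne0$. It follows that $(M'')^{-1}$ is bounded by a
power of $\ell$, and
$$
a_0^\top(M'')^{-1}a_0=\frac{d_1}{d_0+d_1\ell}+O(|k|^\delta)\to0 .
$$
The $i$-th row of the off-diagonal block equals $O(|k|^{m_i})\,a_0^\top+O(|k|^{m_i+\delta})$,
and similarly for the columns. Hence the correction in the Schur complement is
$o(|k|^{m_i+m_j})$. All these estimates may be differentiated. So (\ref{P}) is again
the leading part, with $\rho_\lambda=\lambda^{\deg P}(d_0+d_1\ell(\lambda))$. By the
computation above, the lowest power of $\bar k$ in $P$ is twice the sum of the
repeated values of $m_i$. Since $P$ is real, $\nu(0)$ is even.

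Finally, let $0\neq y\in\ker M_0\cap a_0^\perp$. Put $f=\sum y_if_i$ and $\omega=\G_0f$.
Then $\la1,f-Q\omega\ra=\la\varphi_0,f\ra=0$. Therefore $\omega=G_0(f-Q\omega)$ tends to zero
at infinity, and $e^{-kz}((1+G_kQ)e^{kz}\omega-G_kf)$ is $O(|k|^\delta)$ in $\B$. Thus
$\G_kf\to\omega$ as $k\to0$. Now $M_0y=0$ means that $c_i\la f_i,\omega\ra=y_i$ for all $i$.
Hence $S\omega=f$ and $0\ne\omega\in\N_0$. So $\N_0=0$ implies $r=0$. \qed

We say that two potentials have \emph{the same scattering data} if $t_1=t_2$ at all
points which are exceptional for neither of them.

\section{Generalized analytic functions with contour poles}\label{s-poles}

\subsection{Removable singularities}

We call a function of $k$ a \emph{fraction} if it has locally the form $g/F$, where $g$
and $F$ are smooth and $F$ is real and nowhere flat. Identities between fractions are
understood to hold on a dense open set. By Theorem \ref{t-det}, $\psi(z,\cdot)$, $s$ and $\Lambda$
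are fractions on $\C\setminus0$.

A point $p$ is \emph{characteristic} for $F$ if $\partial^jF(p)=0$ for all $j\ge0$.
Such points form a closed set. At such a point the leading part is divisible by $\bar k$,
and hence by $k$. A point is characteristic for a product only if it is
characteristic for one of the factors. We put $\A_\lambda=\{\lambda/2\le|k-p|\le2\lambda\}$.
The following lemma is in the spirit of Rad\'o's theorem.

\begin{lemma}\label{l-rado}
Let a fraction $h=g/F$ satisfy $\db h=\sigma\bar h$ with a smooth $\sigma$.
\begin{enumerate}
\item The function $h$ extends smoothly to all non-characteristic points of $F$.
\item Suppose that these functions are given in a punctured disc centered at $p$, that
$F$ has a leading part $P$ at $p$, and that $\sigma=O(|k-p|^{-1})$. Then a smaller
punctured disc contains no characteristic points, and for small $\lambda$
$$
\max_{|k-p|=\lambda}|h|\le C\lambda^{-\deg P}\max_{\A_\lambda}|g| .
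$$
\end{enumerate}
\end{lemma}

{\sc Proof.} {\it A formal statement.} Let $k_0$ be non-characteristic and
$\kappa=k-k_0$. The Taylor series of $F$ in the factorial ring
$\C[[\kappa,\bar\kappa]]$ is divisible neither by $\kappa$ nor by $\bar\kappa$. Let
$\pi$ be an irreducible factor of it. If $\pi$ divided $\db\pi$, it would be equal to
$\pi(\kappa,0)$ times a unit, which is impossible. Likewise $\pi$ does not divide
$\partial\pi$. So both derivations increase the order of a pole along $\pi$ exactly by
one. The formal quotients $h=g/F$ and $h^*=\bar g/F$ satisfy $\db h=\sigma h^*$ and
$\partial h^*=\bar\sigma h$. Looking at the one with the higher pole, we see that neither
has a pole along $\pi$. Therefore $g$ vanishes at $k_0$ at least to the same order as $F$.

{\it An estimate.} If the $n$-th derivative of a real function is bounded away from zero on an
interval, then the set where its modulus is less than $\epsilon$ has measure
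$O(\epsilon^{1/n})$. Hence, near each point, $|F|^{-\alpha}$ is integrable for small $\alpha>0$, and the bound is uniform
under small smooth perturbations of $F$. If $h$ is smooth in a disc of radius $\rho$
centered at $k$, the similarity principle and the mean value inequality give
\begin{equation}\label{mean}
|h(k)|^\alpha\le e^{C\rho\sup|\sigma|}\,\frac{\sup|g|^\alpha}{\pi\rho^2}\int|F|^{-\alpha},
\end{equation}
where the suprema and the integral are taken over this disc.

{\it Part 1.} Let $Z$ be the set of non-characteristic points near which $h$ does not
extend smoothly, and suppose that $Z\neq\emptyset$. Take a point of $Z$ at which the
order $n\geq 1$ of vanishing of $F$ is minimal. After a rotation, $k=k_1+ik_2$ and
$\partial_{k_2}^nF\ne0$ in a neighborhood of this point. In this neighborhood $F$ has order
exactly $n$ at all points of $Z$. So $Z$ lies on the graph
$\Gamma=\{\partial_{k_2}^{n-1}F=0\}$. We take a small rectangle around our point whose horizontal
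sides do not meet $\Gamma$.

Consider the vertical segment through a point $k_0\in Z$. On it we have $|F|\ge c|k-k_0|^n$
and, by the formal statement, $|g|\le C|k-k_0|^n$. So $h$ is continuous on these
segments and uniformly bounded on their union.

The rest of the rectangle consists of vertical strips. On the boundary of a strip, $h$ is
bounded by a constant independent of the strip, except at no more than two points of $Z$.
Near these points it has at most power growth, by (\ref{mean}). By the similarity and
Phragm\'en--Lindel\"of principles, $h$ is uniformly bounded in all strips.

Thus $h$ is bounded, smooth outside $\Gamma$, and continuous on every vertical segment.
Green's formula on the two sides of $\Gamma$ and dominated convergence show that
$\db h=\sigma\bar h$ in the sense of distributions. So $h$ is smooth, a contradiction.

{\it Part 2.} If characteristic points accumulated at $p$, then $P$ would have a
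characteristic point $k_*$ with $|k_*|=1$. Then $\bar k-\bar k_*$ would divide $P$,
which is impossible for a homogeneous polynomial. The estimate follows from
(\ref{mean}) after rescaling by $\lambda$. \qed

In particular, characteristic points are isolated. If $\Phi$ is a fraction and $d\Phi$ is
smooth, then $\Phi$ is smooth. To see this, we subtract a local smooth primitive and apply the lemma
with $\sigma=0$.

\subsection{Residues}

\begin{proposition}\label{p-res}
Fix the model of Proposition \ref{p-model} at $p$, and a function $F$ which has a
leading part at $p$. Let $v=g/F$ satisfy $\db v=\bar s\bar v$ in a punctured disc. Let
$f=\varphi-a^\top M^{-1}X$, where $(\varphi,X)$ is any solution of (\ref{pair}). Then
in a smaller punctured disc, which does not depend on $g$, $\varphi$, $X$,
$$
\Re(vf\,dk)=d\Phi+\eta ,
$$
where $\Phi$ is a fraction and $\eta$ is a smooth closed form. The period
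$\res_p(f,v)=\oint\eta$ does not depend on the choice of this decomposition. There are constants $C$
and $n$ such that, for all small $\lambda$,
\begin{equation}\label{resest}
|\res_p(f,v)|\le C\lambda^{-C}\,\|(\varphi,X)\|_{C^0(\A_\lambda)}\,\|g\|_{C^n(\A_\lambda)} .
\end{equation}
If $p\ne0$, all the data are smooth at $p$, and $p$ is not characteristic for $FD$, then
$\res_p(f,v)=0$.
\end{proposition}

{\sc Proof.} The idea is to map $v$ to a solution of a regular equation by a
differential operator, as in Crum's Wronskian formulas. In this way we never integrate
across the singularities.

{\it Step 1.} We may assume that $b_1,\dots,b_N$ are independent over $\R$. Indeed, if
$b_N\equiv0$, then $X_N$ and the last row of $M$ are constant. We bring this row to the form
$(0,\dots,0,1)$. Then we subtract $X_Na_N$ from $\varphi$, and $X_N$ times the last column
of $M$ from $X$. This does not change $f$, and the last index may be deleted.

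We take the $b_i$ adapted. Let $j_0=0$ if $p\ne0$, and $j_0=-1$ if $p=0$. We append further
solutions of $\db b=\bar\sigma\bar b$ to get an adapted system $b\in\C^{2n}$ in which each of the
exponents $j_0,\dots,j_0+n-1$ occurs twice. The vectors
\begin{equation}\label{basis}
\partial^jb,\quad\overline{\partial^jb},\qquad 0\le j\le n-1,
\end{equation}
form a basis of $\C^{2n}$ in a small disc, punctured if $p=0$. Indeed, after rescaling,
the $b_i$ converge to their leading terms, and no nontrivial real combination of these
terms has a zero of order $n$.

Let ${\bf e}$ be the vector of the dual basis which corresponds to $\partial^{n-1}b$.
The same rescaling shows that the dual basis and its derivatives have at most power
growth at $p$, and that $\bar{\bf e}\cdot\partial^nb=O(|k-p|^{-1})$.

{\it Step 2.} Let $\tilde a=(M^{-1})^\top a$, completed by zeroes to a vector in $\C^{2n}$.
Then $s=\sigma-\frac12\tilde a\cdot\bar b$. Taking $\varphi=0$ and constant $X$, we also see that
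$\db\tilde a=s\bar{\tilde a}$. We define fractions $v_j$, a real vector
$\xi\in\R^{2n}$, and a vector $\zeta$ by
$$
v_0=v,\qquad v_{j+1}=\partial v_j+\tfrac12\,v\,\tilde a\cdot\partial^jb,
$$
$$
\xi\cdot\partial^jb=v_j\quad(0\le j\le n-1),\qquad \zeta=2\partial\xi+v\tilde a .
$$
By construction, $\db\zeta$ is real and $\zeta\cdot\partial^jb=0$ for $j\le n-2$. Moreover,
$$
\bar\zeta\cdot b=2(\bar s-\bar\sigma)\bar v+\bar v\,\bar{\tilde a}\cdot b=0 .
$$
The vector $\db\partial^jb$ is a combination of $\bar b,b,\dots,\partial^{j-1}b$, so
$\zeta$ annihilates it for $j\le n-1$. Therefore, if $\bar\zeta\cdot\partial^jb=0$ for some
$j\le n-1$, then
$$
\bar\zeta\cdot\partial^{j+1}b=-\partial\bar\zeta\cdot\partial^jb
=-\db\zeta\cdot\partial^jb=-\db(\zeta\cdot\partial^jb).
$$
By induction, $\zeta$ annihilates all vectors (\ref{basis}) except $\partial^{n-1}b$.
So $\zeta=h\,{\bf e}$, and the case $j=n-1$ gives
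$$
\db h=-(\bar{\bf e}\cdot\partial^nb)\,\bar h .
$$

{\it Step 3.} The denominator of $h$ is a power of $FD$. Its numerator is a linear
differential expression of order at most $n$ in $g$ and $\bar g$, with coefficients of power growth.
By Lemma \ref{l-rado}, $\zeta$ is smooth in a punctured disc, and
$|\zeta|\le C\lambda^{-C}\|g\|_{C^n(\A_\lambda)}$ on the circle $|k-p|=\lambda$.

For $j>N$ we have $d\xi_j=\Re(\zeta_j\,dk)$, so $\xi_j$ is smooth. It obeys the same
bound, since it does so on a ray along which the leading part of $FD$ is nonzero. Now put
$\Phi=\sum_{j\le N}\xi_jX_j$. Since $v=\xi\cdot b$, we get
$$
\eta=\Re(vf\,dk)-d\Phi=\sum_{j>N}\xi_j\Re(b_j\varphi\,dk)-\sum_{j\le N}X_j\Re(\zeta_j\,dk).
$$
This form is smooth and closed, and (\ref{resest}) follows. Under the last assumption
of the proposition, $\eta$ is smooth in the whole disc, so its period vanishes. Two choices of $\Phi$
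differ by a smooth function and give the same period. \qed

\begin{corollary}[The residue theorem]\label{c-res}
Let $v$ be a fraction on $\C\setminus0$ with $\db v=\bar s\bar v$ which is smooth for
large $k$. Suppose that near $0$ it has a denominator with a leading part at $0$. Then for
large $R$
$$
\Re\oint_{|k|=R}\psi(z,k)\,v(k)\,dk=\sum_p\res_p(\psi(z,\cdot),v),
$$
where $p$ runs over $0$ and the finitely many characteristic points of the
denominators of $\psi$ and $v$.
\end{corollary}

{\sc Proof.} We cover $\{|k|\le R\}$ by finitely many discs from Proposition
\ref{p-res}, taking $\Phi_p=0$ in the discs which meet the boundary circle. Let $\chi_p$
be a subordinate partition of unity with $\chi_p=1$ near the center $p$. The
differences $\Phi_p-\Phi_{p'}$ are smooth outside the centers. Hence the form
$\Re(\psi v\,dk)-d\sum\chi_p\Phi_p$ is smooth and closed outside the centers, and equals
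$\eta_p$ near $p$. It remains to apply the Stokes theorem. \qed

\section{Potentials with the same scattering data}

\begin{theorem}\label{t-main}
If $u_1,u_2\in\U$ have the same scattering data, then
$$
u_2=u_1-2\Delta\log|\Pf A|,\qquad dA_{ij}=[\omega_i,\omega_j],\qquad H_1\omega_i=0,
$$
for finitely many real solutions $\omega_i$. The matrix $A$ is invertible everywhere, and
the transformation is of soliton type.
\end{theorem}

{\sc Proof.} We consider the integral
$$
K(z,w)=\frac1{2\pi}\Re\oint_{|k|=R}\psi_2(z,k)\,\psi_1(w,-k)\,\frac{dk}k ,
$$
which is modelled on the bilinear identity of the BKP hierarchy \cite{DJKM}. Since
$s_1=s_2$, the integrand is closed, and $K$ does not depend on a large $R$.

{\it Step 1. The kernel $K$ has finite rank.} We apply Corollary \ref{c-res} to $u_2$ and
$v=\psi_1(w,-k)/k$. It gives $K=\sum K_p$, where $2\pi K_p=\res_p(\psi_2(z,\cdot),v)$ and the
finite set of points $p$ does not depend on $z,w$. By (\ref{bound}) and interior
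elliptic estimates, the numerator $g$ of $v$ satisfies
$$
\|g\|_{C^n(\A_\lambda)}\le C\lambda^{-C}\la w\ra\,|e^{-pw}|\qquad\mbox{for }\lambda\le c/\la w\ra .
$$
By (\ref{resest}), the residue vanishes for all $w$ if $(\varphi,X)$ vanishes at $p$ to a
sufficiently high fixed order. On the real span of the pairs $(\varphi,X)(z,\cdot)$ this is a
condition of finite codimension. So $K_p$ has finite rank.

Taking $\lambda=c/(\la z\ra+\la w\ra)$ in (\ref{resest}), we get the bound in (S1). The
same estimate allows us to differentiate the residue in $z$ and $w$. So $K_p$ is
annihilated by $H_2$ in $z$ and by $H_1$ in $w$. Since $\Re\oint e^{k(z-w)}dk/k=0$ and
$\mu_j-1=O(\la z\ra^{-1})$, the condition (S2) holds with $R+1$ in place of $R$.

{\it Step 2. The diagonal.} We write $K(z,w)=\theta(z)\cdot\omega(w)$, where each of the real
vectors $\theta$ and $\omega$ has linearly independent components. Then $H_1\omega=0$ and
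$H_2\theta=0$, and both vectors grow at most exponentially. Letting $R\to\infty$ and using
(\ref{large}), we find $K(z,z)=0$ and $K_z(z,w)|_{w=z}=\frac i2(q_2-q_1)$. In other words,
\begin{equation}\label{theta}
\theta\cdot\omega=0,\qquad \vartheta:=\omega\cdot d\theta=\Re\big(i(q_2-q_1)\,dz\big).
\end{equation}
Computing $d\vartheta$, we obtain (\ref{diag}). So Lemma \ref{l-T} applies.

For large $k$ we normalize the primitives in $T\psi_1$ and $T'\psi_2$ by integrating
from infinity along the ray on which $e^{kw}$ decays fastest. By (S2) and interior
estimates,
\begin{equation}\label{Tpsi}
T\psi_1=\psi_1+\int_\infty^z[K(z,\cdot),\psi_1]=e^{kz}\big(1+O(\la z\ra^{-1})\big).
\end{equation}
Hence $T\psi_1=\psi_2$. In the same way $T'\psi_2=\psi_1$.

{\it Step 3. The matrices $A$ and $B$.} Let $B$ be a real skew-symmetric matrix with
$dB_{ij}=[\theta_i,\theta_j]$. By Lemma \ref{l-T}, the vector $\omega'=\theta-B\omega$ satisfies
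$H_1\omega'=0$. Put $Y=\int_\infty^z[\omega,\psi_1]$. Using $\psi_2=\psi_1+\theta\cdot Y$ and
$\theta\cdot\omega=0$, one checks that
$$
[\theta,\psi_2]=[\omega',\psi_1]+d(BY).
$$
For large $k$ we may integrate this from infinity. The identity
$T'T\psi_1=\psi_1$ then takes the form
$$
\int_\infty^z[f_z,\psi_1(\cdot,k)]=0,\qquad
f_z(w)=\omega'(z)\cdot\omega(w)+\omega(z)\cdot\omega'(w).
$$

We fix $z$ and suppose that $f_z\not\equiv0$. By unique continuation,
$f_z(w)=\Re\big(c(w-z)^m\big)+O(|w-z|^{m+1})$ with $c\ne0$, where $c$ is real if $m=0$.
As $k\to+\infty$, the integral equals
$$
e^{kz}k^{-m}\big(-i(-1)^m\,m!\,c+o(1)\big),
$$
which is a contradiction. So $f_z(w)\equiv0$.

Since the $\omega_i$ are independent, this means that $\omega'=B_0\omega$ with a constant
skew-symmetric matrix $B_0$. Replacing $B$ by $B+B_0$, we get $\theta=B\omega$. Interchanging
the two potentials, we get $\omega=A\theta$, where $A$ is skew-symmetric and
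$dA_{ij}=[\omega_i,\omega_j]$.

{\it Step 4. The Pfaffian.} Differentiation of these two relations gives
$$
B\,d\omega=d\theta-\theta*\!\vartheta,\qquad A\,d\theta=d\omega+\omega*\!\vartheta .
$$
It follows that
$$
dA\,B=*\big(d\omega\,\theta^\top-\omega\,d\theta^\top+\omega\theta^\top*\!\vartheta\big)=-A\,dB .
$$
So $AB$ is constant. Since $AB\omega=\omega$, we have $AB=1$. Thus $A$ is invertible
everywhere and $\theta=A^{-1}\omega$. Finally, $d\log\det A={\rm tr}(B\,dA)=-2*\!\vartheta$.
By (\ref{theta}), this means that
\begin{equation}\label{logpf}
2\,\partial_z\log|\Pf A|=q_1-q_2 .
\end{equation}
Applying $4\partial_{\bar z}$, we obtain the theorem. If $K=0$, then (\ref{theta}) already
gives $u_1=u_2$. \qed

\begin{theorem}\label{t-converse}
Let $u_1,u_2\in\U$ be related by a transformation of soliton type, and let one of them
be a Schwartz function. Then they have the same scattering data.
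\end{theorem}

{\sc Proof.} By symmetry we may assume that $u_2$ is a Schwartz function. For $k$ different
from $0$ and from the points $p$ in (S1) we put
$$
\psi(z,k)=\psi_1(z,k)+\sum_p\int_\infty^z[K_p(z,\cdot),\psi_1(\cdot,k)],
$$
where the $p$-th integral is taken along a ray on which $e^{(k-p)w}$ decays. Splitting
the integrals at $w=0$ and using Lemma \ref{l-T}, we see that $H_2\psi=0$. Since the $K_p$ are real,
$\db\psi=s_1\bar\psi$. For large $k$ one ray serves for all $p$, and $\psi=\psi_2$ by
(\ref{Tpsi}).

By (S1) and (\ref{bound}), $\psi$ is a fraction whose numerator is
$O(\la z\ra^C|e^{kz}|)$. Each $k$-derivative of the numerator has a bound of the same kind.
Since $u_2$ decays rapidly, $(1+G_ku_2)\psi$ is well defined. It is harmonic, and
by the Liouville theorem
$$
(1+G_ku_2)\psi=e^{kz}U+\overline{e^{kz}V},
$$
where $U$ and $V$ are polynomials in $z$ of bounded degree whose coefficients are
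fractions. Put $s'=\la e^{-\bar k\bar z},u_2\psi\ra/(4\pi\bar k)$. Applying $\db$, we get
$$
\db U=s_1V,\qquad \bar z\bar V+\db\bar V=s_1\bar U-s' .
$$
The second equation shows that $\deg V<\deg U$. By the first, the top coefficient of $U$ is
a holomorphic fraction. By Lemma \ref{l-rado}, it is holomorphic outside a finite set. But
$U=1$ for large $k$. Hence $U\equiv1$, $V\equiv0$ and $s'=s_1$. So $\psi=\psi_2$ and
$s_2=s_1$. \qed

\section{The trace formula and the reconstruction}\label{s-rec}

\begin{theorem}\label{t-trace}
If $u_1,u_2\in\U$ have the same scattering data, then
$$
\int(u_1-u_2)\,dx\,dy=4\pi\sum_{p\in\C}\big(\nu_2(p)-\nu_1(p)\big)\in8\pi{\mathbb Z},
$$
and only finitely many terms of the sum are nonzero.
\end{theorem}

{\sc Proof.} By (\ref{dbar}), $h=\Lambda_1-\Lambda_2$ is a holomorphic fraction. By
(\ref{model}) and Lemma \ref{l-rado}, it is meromorphic in $\C$. Let $P_1,P_2$ be the
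leading parts of $D_1,D_2$ at $p$. Wherever $P_1P_2\ne0$, we have
$\lambda h(p+\lambda k)\to\partial\log(P_2/P_1)$. So $h$ has at most a simple pole at $p$,
and its residue $c_p$ satisfies
\begin{equation}\label{cp}
\partial\log(P_2/P_1)=c_p/k,\qquad c_p=\nu_2(p)-\nu_1(p).
\end{equation}
At infinity $4\pi kh\to\int(u_1-u_2)$, which gives the formula. The function $h$ is odd, so
$c_p=c_{-p}$. Finally, $c_0$ is even by Theorem \ref{t-det}. \qed

We call a potential \emph{soliton-free} if $\N_0=0$ and $\dim\N_k\le1$ for all $k\ne0$.
Exceptional curves and negative eigenvalues are allowed.

\medskip
{\sc Remark.} This condition is generic, although we do not use this below. Let
$\omega_i$ and $\omega_j'$ be bases of $\N_k$ and $\N_{-k}$. Under a perturbation
$u\to u+v$, the dimension of $\N_k$ persists only if a certain matrix vanishes, and the
linearization of this matrix in $v$ is $\int v\,\omega_i\omega'_j$. If $\dim\N_k\ge2$, the products
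$\omega_i\omega_j'$ span a space of dimension at least three on every disc. Otherwise
$\omega_2/\omega_1$ would act on $\N_{-k}$ by a constant matrix and would be constant.
This gives three conditions on the two real parameters of $k$. The inequality $\N_0\ne0$
gives one condition with no parameters. So Sard's theorem applies.

\begin{theorem}\label{t-rec}
Let $u\in\U$ be soliton-free.
\begin{enumerate}
\item For every $z$ there is a fraction $f$ on $\C\setminus0$ which is smooth for small
and for large $k$, has denominators without characteristic points, and satisfies
$$
\db f=\frac{t(k)}{4\pi\bar k}\,\bar f,\qquad e^{-kz}f\to1\ \mbox{ as }k\to\infty,
$$
$$
f=O(|\log|k||^C),\quad \Im f=O(|k|^\delta)\ \mbox{ as }k\to0,\mbox{ for some }C,\delta>0 .
$$
Every such $f$ coincides with $\psi(z,k)$ for large $k$. Hence
$$
u=4\,\partial_{\bar z}\lim_{k\to\infty}k\,(e^{-kz}f-1).
$$
\item If $\tilde u\in\U$ has the same scattering data and $\tilde u\ne u$, then
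$\int(u-\tilde u)=8\pi n$ with an integer $n\ge1$. In particular, $\tilde u$ is not
soliton-free.
\end{enumerate}
\end{theorem}

{\sc Proof.} 1. By Theorem \ref{t-det}, $D$ has no characteristic points and has a constant
leading part at $0$. These two properties, together with (\ref{model})--(\ref{zero}),
show that $\psi(z,\cdot)$ satisfies all the conditions.

Given another solution $f$, we put $v(k)=(f(-k)-\psi(z,-k))/k$ and apply Corollary \ref{c-res}.
Only $p=0$ can contribute. The residue there is the limit of
$-\int\Im(k\,v\,\psi)\,d\arg k$ over small circles, and this limit is zero. Thus
$$
\Re\oint_{|k|=R}\psi(w,k)\,v(k)\,dk=0
$$
for all $w$ and all large $R$. Since $s=O(|k|^{-2})$, the similarity principle applies at
infinity. So if $f-\psi$ does not vanish identically for large $k$, then
$e^{-kz}(f-\psi)\sim ck^{-m}$ with $c\ne0$ and $m\ge1$. We apply $\partial_w^m$ at $w=z$ and let
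$R\to\infty$. This gives $\pi i(-1)^mc=0$, a contradiction.

2. We have $\nu\equiv0$. By Theorem \ref{t-trace}, $\int(u-\tilde u)=8\pi n$ with $n\ge0$.
Suppose that $n=0$. Then $\tilde\nu\equiv0$, so $\tilde D$ has no characteristic points. By
(\ref{cp}), its leading part at $0$ is constant. Hence $\tilde\psi$ satisfies the
conditions of part 1, and $\tilde u=u$. \qed

\section{Rational solitons and examples}

\begin{corollary}\label{c-rat}
A potential $u\in\U$ has $t\equiv0$ if and only if it is obtained from the zero potential
by a transformation of soliton type. In this case
$$
u=-2\Delta\log\tau ,
$$
where $\tau(x,y)$ is a positive polynomial of degree $-\frac1{4\pi}\int u$. In particular,
the only Schwartz potential with $t\equiv0$ is $u=0$.
\end{corollary}

{\sc Proof.} The first claim follows from Theorems \ref{t-main} and \ref{t-converse}. Take
the transformation given by Theorem \ref{t-main}. By (S1), the harmonic functions
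$K_p(z,\cdot)$ are real parts of polynomials multiplied by $e^{-pw}$. So the $\omega_i$,
and with them $\tau=|\Pf A|$, are exponential polynomials in $x,y$.

By (\ref{logpf}), $\partial_z\log\tau=-q/2$. The derivatives of $q$ of order $j$ are
$O(\la z\ra^{-1-j})$. Therefore $\tau$ has power growth, and its derivatives of high order tend to
zero at infinity. Being exponential polynomials, they vanish. So $\tau$ is a polynomial.
Its degree is found from $4\pi zq\to\int u$. \qed

{\sc Example 1.} Harmonic polynomials, which were used in \cite{TT}, do not suffice in Corollary
\ref{c-rat}. Let $f=z+2/z$ and
$$
u=-\frac{8|f'|^2}{(1+|f|^2)^2}=-2\Delta\log\big(|z^2+2|^2+|z|^2\big).
$$
It is classical that $h'/f'-2\bar fh/(1+|f|^2)$ solves $H\psi=0$ for every holomorphic
$h$. We take $h=e^{kz}\big(\frac1k+\frac c{kz}+\frac c{z^2}\big)$ with $c=2k/(1-k^2)$, and get
$$
\psi=e^{kz}\left(1+\frac cz-\frac{2\bar f}{1+|f|^2}
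\Big(\frac1k+\frac c{kz}+\frac c{z^2}\Big)\right).
$$
This function is bounded near $z=0$, so it is the Faddeev eigenfunction. It is meromorphic in
$k$, and hence $t\equiv0$. It has poles at $k=\pm1$, so the points $p=\pm1$ occur in (S1).

\medskip
{\sc Example 2.} The ambiguity persists for compactly supported potentials. Let $r=|z|$.
Let $\rho(r)\not\equiv1$ be a smooth function such that $0<\rho\le1$, $\rho$ is constant near
$r=0$, and $\rho=1$ for $r\ge1$. Put
$$
u_1=\frac{\rho''+3\rho'/r}{\rho},\qquad
\tau=r^2+2\int_r^\infty\big(1-\rho(r')^2\big)\,r'\,dr',\qquad u_2=u_1-2\Delta\log\tau .
$$
The real functions $\omega_1,\omega_2$ given by $\omega_1+i\omega_2=z\rho(r)$ solve $H_1\omega=0$, and
$[\omega_1,\omega_2]=-d\tau/2$. Since $\tau>0$, the potential $u_2$ is a smooth double Moutard
transform of $u_1$. The kernel of this transformation is
$$
K(z,w)=\frac{2\rho(|z|)\rho(|w|)\Im(z\bar w)}{\tau(z)},\qquad
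|K|\le C\,\frac{|z-w|}{\la z\ra},
$$
so it is of soliton type. For $r\ge1$ we have $\tau=r^2$. Hence both potentials are supported in
the unit disc, and $\int(u_1-u_2)=8\pi$. By Theorem \ref{t-converse}, $t_1=t_2$. Thus, in
contrast with the Cauchy data \cite{B}, the scattering data alone do not determine a smooth
compactly supported potential.

\end{document}
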